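# On empirical norms of functions with mixed smoothness, with application to recovery from random samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery in $L_q$ of a function of $d$ variables whose mixed derivative of order $r$ is bounded in $L_p$, where $1<p<2$ and $p<q<\infty$. When the function is observed at $n$ independent uniform points, we show that the smallest worst-case error has exact order
$$\big(n^{-1}(\log n)^{\kappa}\big)^{r-1/p+1/q},\qquad \kappa=\max\{1,(d-1)(p-1)\}.$$
The upper bound follows from a uniform lower bound for the empirical $L_p$-norm. The lower bound uses a tree of bumps that vanishes on the sample. As an application we improve the bounds for the sampling numbers, and show that for $q\le 2$ nonlinear recovery beats linear recovery in every dimension $d\ge2$.

## 1 Introduction

Consider a sample $X_1,\dots,X_n$ of independent points, uniformly distributed on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We write $Pf:=\int f$ and $P_nf:=\sum_i f(X_i)/n$, and call $\|f\|_{n,p}:=(P_n|f|^p)^{1/p}$ the empirical norm of $f$. The Sobolev space $W^r_p$ of mixed smoothness has the norm
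$$\|f\|_W:=\Big\|\sum_{k\in\mathbb Z^d}\prod_{j=1}^d(1+k_j^2)^{r/2}\hat f(k)e^{2\pi i k\cdot x}\Big\|_p .$$
We assume throughout that $1<p<2$, $p<q<\infty$ and $r>1/p$, so that its elements are continuous. We put
$$\beta:=r-\frac1p+\frac1q,\qquad \kappa:=\max\{1,(d-1)(p-1)\},\qquad \bar n:=\frac{n}{(\log n)^\kappa}.$$

The smallest error attainable from the values at $x_1,\dots,x_n$ is
$$e(x_1,\dots,x_n):=\inf_{T}\sup_{\|f\|_W\le1}\|f-T(f(x_1),\dots,f(x_n))\|_q ,$$
where $T$ ranges over all maps $\mathbb R^n\to L_q$. Its infimum over the points is the sampling number $\varrho_n$. If only linear $T$ are allowed we write $\varrho_n^{\rm lin}$. Background can be found in Dũng, Temlyakov and Ullrich (2018), Dai and Temlyakov (2026) and Krieg and Ullrich (2026).

For $q\le2$ the linear problem is solved. Sparse grids are optimal, and
$$\varrho_n^{\rm lin}\asymp n^{-\beta}(\log n)^{(d-1)\beta},\tag{1}$$
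see Byrenheid and Ullrich (2017). Jahn, Ullrich and Voigtlaender (2023) discovered that nonlinear methods do better when $d$ is large. Their bound for $q=2$, as sharpened by Dai and Temlyakov (2024), is
$$\varrho_n\le Cn^{-\beta}(\log n)^{(d-1)(r+1-2/p)+3\beta}.\tag{2}$$
Both papers use independent uniform points and sparse trigonometric approximation. The first term in the exponent is that of best $n$-term trigonometric approximation, and the second is the price of a restricted isometry property. The bound (2) improves on (1) only if $d-1>3\beta/(1/p-1/2)$, which never happens for $d\le4$.

This leaves two questions, which to our knowledge have remained open. What is the true error of independent uniform points? Is the nonlinear gain present in every dimension $d\ge2$? We answer both.

Theorem 4.1 states that
$$\mathbb E\,e(X_1,\dots,X_n)\asymp n^{-\beta}(\log n)^{\kappa\beta}.$$
For $q=2$ the exponent $\kappa\beta$ is always smaller than the one in (2). If $(d-1)(p-1)\ge1$, it is smaller even than the first term there, so that $n$ random samples outperform the best $n$-term trigonometric approximation. For isotropic Sobolev classes, the logarithmic loss of random points comes from the largest hole in the sample (Krieg, Novak and Sonnleitner, 2022). Holes account for the value 1 in $\kappa$. The value $(d-1)(p-1)$ has a different source, explained in Section 3.

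Theorem 4.2 shows that for $q\le2$ and every $d\ge2$, the ratio $\varrho_n/\varrho_n^{\rm lin}$ tends to zero at least as fast as a power of $1/\log n$. We do not determine the exact order of $\varrho_n$ itself.

Several ideas in the proofs are borrowed. Bounding an empirical norm from below through level sets is the small-ball method of Mendelson (2015). Our description of the level sets combines the decomposition of Chang and Fefferman (1982) with the selection of rectangles of Córdoba and Fefferman (1975). The functions in Section 3 are continuous relatives of the tree vectors that Guruswami, Manohar and Mosheiff (2022) found in kernels of sparse random matrices.

Section 2 contains the bound for the empirical norm, and Section 3 shows that it is sharp. Section 4 applies both results to recovery, and Section 5 concludes. The known results that we use are stated in Section 6, and the proofs are in Section 7.

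We write $|\Omega|$ for Lebesgue measure, $p':=p/(p-1)$ and $L:=(\log n)^{d-1}$. The positive constants $c,C$ may change from line to line. They depend only on $d,p,q,r$ and on fixed auxiliary parameters. The sample size $n$ is always sufficiently large.

## 2 A lower bound for the empirical norm

### 2.1 Wavelets and hyperbolic projections

A *shape* is a vector $s\in\mathbb N_0^d$, and its *level* is $|s|:=s_1+\dots+s_d$. A dyadic box of shape $s$ has side lengths $2^{-s_1},\dots,2^{-s_d}$.

Fix an integer $N_0>r$. Let $\{\psi_\nu\}$ be the orthonormal basis of tensor products of periodized Daubechies wavelets of class $C^{N_0}$ with at least $N_0$ vanishing moments. Each index $\nu$ has a dyadic box $R_\nu$, and hence a shape and a level. At most $2^d$ indices share a box. We have
$$|\psi_\nu|\le C|R_\nu|^{-1/2}1_{R_\nu^*},$$
where $R^*$ is the concentric dilate of $R$ by a fixed factor $c_0\ge1$.

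Let $\Pi_l$ be the orthogonal projection onto the wavelets of level at most $l$. Its kernel satisfies $|K_l(x,y)|\le Ck_l(x-y)$, where
$$k_l:=\sum_{|s|\le l}2^{|s|}1_{B_s},\qquad B_s:=\{x:\ |x_j|\le c_02^{-s_j}\ \forall j\}.$$
Here $|x_j|$ is the distance to the nearest integer.

**Lemma 2.1** *Let $1<a<\infty$.*

1. *If $\mathcal J$ is a set of shapes of level $l$, then $\|\sum_{s\in\mathcal J}1_{B_s}\|_a^a\le C2^{-l}\,\#\mathcal J$.*
2. *We have $\|k_l\|_1\le C(l+1)^d$ and $\|k_l\|_a^a\le C(l+1)^{d-1}2^{l(a-1)}$.*
3. *For $1<b<a$ we have $\|k_l*h\|_a\le C2^{l(1/b-1/a)}\|h\|_b$.*
4. *If $|\Omega|\le\omega$, then $\|k_l^2*1_\Omega\|_a\le C2^l\omega^{1/a}\log^d(e+2^l\omega)$.*

Part 3 is a form of the Nikol'skii inequality for hyperbolic crosses of Temlyakov (1986).

Write $f_l:=\Pi_lf-\Pi_{l-1}f$, with $\Pi_{-1}:=0$. For $\|f\|_W\le1$, Theorem 6.1 and part 3 give
$$\|f-\Pi_lf\|_p\le C2^{-rl},\qquad \|f_l\|_a\le C2^{-l(r-1/p+1/a)}\quad(p\le a<\infty).\tag{3}$$
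Since $\|f_l\|_\infty\le C\|k_l\|_{p'}\|f_l\|_p$ and $r>1/p$, the series $\sum_lf_l$ converges uniformly to $f$.

### 2.2 Random sums of kernels

Let $\epsilon_1,\dots,\epsilon_n$ be independent random signs, independent of the sample. For a fixed set $\Omega$ put
$$F_l:=\frac1n\sum_{i=1}^n\epsilon_i1_\Omega(X_i)K_l(X_i,\cdot).$$

**Lemma 2.2** *If $|\Omega|\le\omega$ and $2<a<\infty$, then*
$$\mathbb E\|F_l\|_a\le C\omega^{1/a}\bigg[\Big(\frac{2^l}{n}\Big)^{1-1/a}(l+1)^{(d-1)/a}+\Big(\frac{2^l\log^d(e+2^l\omega)}{n}\Big)^{1/2}\bigg].$$

For $a=p'$ and $l\asymp\log n$, the first term in the brackets is small when $n/2^l$ is large compared with $L^{p-1}$. This is where the exponent $(d-1)(p-1)$ enters the upper bound. The second term is the reason for working on small sets $\Omega$.

### 2.3 Level sets

Let $\mathcal M$ be the uncentred maximal operator over all axis-parallel boxes. Let $\mathcal O(m,k)$ be the family of sets $\{\mathcal M1_V>1/(4c_0^d)\}$, where $V$ is a union of at most $k$ dyadic boxes of level $m$. As $\mathcal M$ is bounded on $L_2$,
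$$|\Omega|\le Ck2^{-m}\ \text{ for }\Omega\in\mathcal O(m,k),\qquad \log\#\mathcal O(m,k)\le Ck(m+1).\tag{4}$$

**Lemma 2.3** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. Suppose $|\{|h|>t\}|\le(A/t)^p$ for all $t>0$. Let $u>0$ and $v:=(A/u)^p$. Then for every $m$ there is $\Omega\in\mathcal O(m,\lfloor C_\eta2^mv\rfloor)$ with*
$$|\{|\Pi_mh|>u\}\setminus\Omega|\le\eta v .$$

### 2.4 The main inequality

For $A>0$ and $\lambda\ge0$ we introduce the localized class
$$\mathcal F(A,\lambda):=\big\{f:\ \|f\|_W\le1,\ |\{|f|>u\}|\le(A/u)^p\text{ for all positive }u\ge\lambda\big\}.$$
A small empirical norm allows us to halve $A$, at the cost of raising $\lambda$.

**Lemma 2.4** *For every $\zeta>0$ there is a constant $C_1$ with the following property. Let $M=2^m$ and $U:=n/M$. Suppose that $A,\lambda'>0$ and $\lambda\ge0$ satisfy*
$$U\ge C_1(\log n)^\kappa,\quad A\ge C_1M^{-r},\quad \lambda'\ge C_1(\log n)^d\lambda,\quad \log^{4d}\big(e+M(A/\lambda')^p\big)\le U.\tag{5}$$
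*Then with probability at least $1-n^{-\zeta}$, every $f\in\mathcal F(A,\lambda)$ with $\|f\|_{n,p}\le A/C_1$ belongs to $\mathcal F(A/2,\lambda')$.*

Iterating the lemma gives the main result of this section.

**Theorem 2.1** *For every $\zeta>0$ there is a constant $C$ such that with probability at least $1-n^{-\zeta}$,*
$$\|f\|_q\le C\,\bar n^{1/p-1/q}\big(\|f\|_{n,p}+\bar n^{-r}\|f\|_W\big)\qquad\text{for all }f\in W^r_p .$$

## 3 Functions that vanish on the sample

The effective sample size $\bar n$ in Theorem 2.1 cannot be improved.

**Theorem 3.1** *For every $\alpha>0$ there is $c>0$ such that with probability at least $1-\alpha$ there exists a smooth function $f$ with*
$$f(X_1)=\dots=f(X_n)=0,\qquad\|f\|_W\le1,\qquad\|f\|_q\ge c\,\bar n^{-\beta}.$$

**Remark 3.1** The idea of the construction is as follows. Take a bump whose support contains about $U$ sample points. Cancel its value at each of them by an average of about $L$ bumps of comparable volume and different shapes, all centred at that point. These bumps overlap little, so the correction has $p$-th power norm about $UL^{1-p}$ times that of the first bump. The correction is non-zero at new sample points, where the step is repeated. The procedure contracts when $U$ is a small multiple of $L^{p-1}$.

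## 4 Application to recovery

### 4.1 Random points

Given data $y\in\mathbb R^n$, let $\hat f$ minimize $\sum_i|y_i-g(X_i)|^p$ over $\|g\|_W\le1$. This is a convex problem. It has a solution because the unit ball is compact in the supremum norm.

**Theorem 4.1** *We have*
$$\mathbb E\,e(X_1,\dots,X_n)\asymp\Big(\frac{(\log n)^{\max\{1,(d-1)(p-1)\}}}{n}\Big)^{r-1/p+1/q}.$$
*The estimator $\hat f$ attains this order. More precisely, on the event of Theorem 2.1,*
$$\|\hat f-f\|_q\le C\,\bar n^{1/p-1/q}(\delta+\bar n^{-r})$$
*for all $f$, $y$ and $\delta\ge0$ with $\|f\|_W\le1$ and $\sum_i|y_i-f(X_i)|^p/n\le\delta^p$.*

### 4.2 Sampling numbers

When holes determine the error, it helps to add a low-discrepancy set to the sample.

**Theorem 4.2** *We have $\varrho_n\le Cn^{-\beta}(\log n)^{\kappa_0\beta}$, where $\kappa_0$ is as follows.*

**Case 1.** *If $(d-1)(p-1)\ge1$, then $\kappa_0=(d-1)(p-1)$.*

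**Case 2.** *If $(d-1)(p-1)<1$, then $\kappa_0$ is some number smaller than 1.*

*In particular, for all $d\ge2$ and $q\le2$ there is $c>0$ with $\varrho_n\le C(\log n)^{-c}\varrho_n^{\rm lin}$.*

By Theorem 4.1, independent uniform points are therefore not optimal in Case 2.

## 5 Conclusion

We determined the error of recovery from independent uniform points in $W^r_p$, for $1<p<2$ and $p<q<\infty$, in every dimension. Two obstructions decide it: holes in the sample, and trees of bumps. The result lowers the upper bounds for the sampling numbers and shows that the advantage of nonlinear methods starts at $d=2$.

The order of $\varrho_n$ remains open. It lies between the elementary lower bound $cn^{-\beta}$ and the bound of Theorem 4.2. The proof of Theorem 3.1 uses that random points rarely have nearly equal coordinates, so it does not apply to arbitrary point sets.

## 6 Technical tools

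### 6.1 Wavelets

Let $\Delta_s$ be the projection onto the wavelets of shape $s$, and put
$$S_\rho f:=\Big(\sum_\nu|R_\nu|^{-2\rho-1}\langle f,\psi_\nu\rangle^21_{R_\nu}\Big)^{1/2}.$$

**Theorem 6.1** (see Meyer, 1992, and for tensor products DeVore, Konyagin and Temlyakov, 1998, and Vybíral, 2006). *For $1<a<\infty$ we have $\|S_0f\|_a\asymp\|f\|_a$. Moreover $\|S_rf\|_p\asymp\|f\|_W$. If $\alpha\in\{0,N_0\}^d$ and $\alpha_j=0$ whenever $s_j=0$, then $\|\Delta_sf\|_p\le C2^{-\alpha\cdot s}\|D^\alpha f\|_p$.*

In particular the projections $\Pi_l$ are uniformly bounded on $L_a$. By real interpolation, $S_0$ is bounded on weak $L_p$.

### 6.2 Fractional integration

**Theorem 6.2** (Hardy–Littlewood–Sobolev). *Let $1<b<a<\infty$ and $\theta:=1/b-1/a$. Convolution on $\mathbb T^d$ with $\prod_j|x_j|^{\theta-1}$ maps $L_b$ to $L_a$ with norm at most $C\theta^{-d}$. The constant is uniform for $a,b$ in compact subsets of $(1,\infty)$.*

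For $d=1$ this follows from Lieb and Loss (2001, Theorem 4.3). For general $d$ one applies it in each variable and uses Minkowski's integral inequality.

### 6.3 Moment and deviation inequalities

**Theorem 6.3** (Rosenthal, 1970). *For independent centred $Z_i$ and $a\ge2$,*
$$\mathbb E\Big|\sum_iZ_i\Big|^a\le C\Big[\sum_i\mathbb E|Z_i|^a+\Big(\sum_i\mathbb EZ_i^2\Big)^{a/2}\Big].$$

The next result combines symmetrization and contraction (Ledoux and Talagrand, 1991) with Talagrand's inequality (see Massart, 2000).

**Theorem 6.4** *Let $\mathcal G$ be a class of continuous functions and $|\Omega|\le\omega$. Let $\chi:\mathbb R\to[0,1]$ be 2-Lipschitz with $\chi(0)=0$. For $t>0$, with probability at least $1-e^{-t}$,*
$$\sup_{g\in\mathcal G}|(P_n-P)1_\Omega\chi(g)|\le C\bigg[\mathbb E\sup_{g\in\mathcal G}\Big|\frac1n\sum_i\epsilon_i1_\Omega(X_i)g(X_i)\Big|+\sqrt{\frac{\omega t}{n}}+\frac tn\bigg].$$

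### 6.4 Nets

A $(t,k,d)$-net is a set of $2^k$ points such that every dyadic box of volume $2^{t-k}$ contains exactly $2^t$ of them.

**Theorem 6.5** (see Niederreiter, 1992, Chapters 2 and 4). *There is $t=t(d)$ such that $(t,k,d)$-nets exist for all $k\ge t$. The empirical measure $Q$ of any such net satisfies*
$$|(Q-P)g|\le C(k+1)^{d-1}2^{-k}\max_{\alpha\in\{0,1\}^d}\|D^\alpha g\|_\infty$$
*for every $g$ on $[0,1]^d$ for which these derivatives are continuous.*

## 7 Proofs

### 7.1 Proofs for Section 2

**Proof of Lemma 2.1.** The function in part 1 is integer valued, so it suffices to bound the integral of its $N$-th power for an integer $N\ge a$. For shapes $s^1,\dots,s^N$ of level $l$ we have $\bigcap_iB_{s^i}=B_{s^1\vee\dots\vee s^N}$, and
$$|s^1\vee\dots\vee s^N|\ge l+\frac1{2N}\sum_i\|s^i-s^1\|_1 .$$
Summing the volumes over $s^2,\dots,s^N$ gives at most $C2^{-l}$. This proves part 1. Part 2 follows by summing over the levels.

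For $0<\theta<1$,
$$k_l(x)\le2^{\theta l}\prod_j\sum_{s_j\ge0}2^{(1-\theta)s_j}1\{2^{s_j}\le c_0/|x_j|\}\le\frac{C2^{\theta l}}{(1-\theta)^d}\prod_j|x_j|^{\theta-1}.\tag{6}$$
Part 3 follows from Theorem 6.2.

Now let $0<\theta\le\theta_0:=(1-1/a)/2$. Use (6) with $(1+\theta)/2$ in place of $\theta$, and square. This gives $k_l^2\le C2^{(1+\theta)l}\prod_j|x_j|^{\theta-1}$. By Theorem 6.2,
$$\|k_l^2*1_\Omega\|_a\le C\theta^{-d}2^l(2^l\omega)^\theta\omega^{1/a}.$$
Take $\theta=\theta_0/\log(e+2^l\omega)$. $\square$

**Proof of Lemma 2.2.** Apply Theorem 6.3 to $nF_l(y)$ and integrate over $y$:
$$\mathbb E\|nF_l\|_a^a\le C\Big[n\omega\|k_l\|_a^a+n^{a/2}\|k_l^2*1_\Omega\|_{a/2}^{a/2}\Big].$$
Now insert parts 2 and 4 of Lemma 2.1. $\square$

**Proof of Lemma 2.3.** We have $|\{S_0h>t\}|\le C(A/t)^p$ for all $t$. Let $E:=\{S_0h>\delta u\}$, with $\delta$ to be chosen. Call a dyadic box $R$ of level at most $m$ *heavy* if $|R\cap E|>|R|/2$, and *light* otherwise. The union $H$ of the heavy boxes lies in $\{\mathcal M1_E>1/2\}$, so $|H|\le C\delta^{-p}v$.

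Go through the dyadic boxes of level $m$ contained in $H$. Select a box if at most half of it is covered by those selected earlier. At most $2^{m+1}|H|$ boxes are selected, and their union $V$ covers at least half of every box inspected. A heavy box $R$ is a disjoint union of inspected boxes, so $|R\cap V|\ge|R|/2$. Hence $R^*\subset\Omega:=\{\mathcal M1_V>1/(4c_0^d)\}$.

Outside $\Omega$, the function $\Pi_mh$ therefore equals $g:=\sum_{R_\nu\text{ light}}\langle h,\psi_\nu\rangle\psi_\nu$. Since $p<2$,
$$\|g\|_2^2\le2\sum_\nu\langle h,\psi_\nu\rangle^2\frac{|R_\nu\setminus E|}{|R_\nu|}=2\int_{E^c}(S_0h)^2\le CA^p(\delta u)^{2-p}.$$
Thus $|\{|g|>u\}|\le C\delta^{2-p}v$, which is at most $\eta v$ for small $\delta$. $\square$

**Proof of Lemma 2.4.** In this proof the constants $C$ do not depend on $C_1$, which is chosen large at the end. Fix $u=2^i\lambda'$ with $i\in\mathbb N_0$, and let $v:=(A/u)^p$. It suffices to prove
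$$|\{|f|>u\}|\le v/16\tag{7}$$
for all such $u$. Indeed, $4^p\le16$, so monotonicity then gives $f\in\mathcal F(A/2,\lambda')$. We may assume $v\le16$.

*Step 1: reduction to an empirical process.* For $f\in\mathcal F(A,\lambda)$ put $f':=f1\{|f|>\lambda\}$ and $f'':=f-f'$. Then $|\{|f'|>t\}|\le(A/t)^p$ for all $t>0$, and
$$f=\Pi_mf'+\Pi_mf''+\sum_{l>m}f_l .\tag{8}$$
By Lemma 2.1 and (5),
$$\|\Pi_mf''\|_\infty\le C(m+1)^d\lambda\le Cu/C_1\le u/3.$$
By (3) and (5), $|\{|f-\Pi_mf|>u/3\}|\le v/128$. Lemma 2.3 provides $\Omega\in\mathcal O(m,k)$, with $k=\lfloor CMv\rfloor$, such that $|\{|\Pi_mf'|>u/3\}\setminus\Omega|\le v/128$.

Let $\chi(z):=\min\{1,(2|z|-1)_+\}$ and
$$\mathbf Z(\Omega):=\sup_{f\in\mathcal F(A,\lambda)}|(P_n-P)1_\Omega\chi(f/u)| .$$
If $\|f\|_{n,p}\le A/C_1$, then $P_n\chi(f/u)\le(2/C_1)^pv\le v/64$. Therefore
$$|\{|f|>u\}|\le v/64+P1_\Omega\chi(f/u)\le v/32+\mathbf Z(\Omega).$$
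It remains to show that $\mathbf Z(\Omega)\le v/32$ for all $\Omega\in\mathcal O(m,k)$. If $k=0$, then $\Omega$ is empty, so we assume $k\ge1$. By (4), $|\Omega|\le\omega:=Cv$.

*Step 2: the Rademacher average.* Fix $\Omega$ and write $\mathcal R(g):=n^{-1}\sum_i\epsilon_i1_\Omega(X_i)g(X_i)$. Then $\mathcal R(\Pi_lh)=\int hF_l$. We bound the three parts of (8), noting that $A\omega^{1/p'}\le Cuv$.

Fix $\gamma>0$ with $\gamma p'\le1/4$ and $1/p'+\gamma<1/2$, and let $1/a_\pm:=1/p'\pm\gamma$. Passing to decreasing rearrangements,
$$|\mathcal R(\Pi_mf')|\le A\int_0^\infty t^{-1/p}\min_\pm\big(t^{-1/a_\pm}\|F_m\|_{a_\pm}\big)dt\le CA\big(\|F_m\|_{a_+}\|F_m\|_{a_-}\big)^{1/2}.$$
Put $\xi:=(L^{p-1}/U)^{1/p}\le C_1^{-1/p}$. Lemma 2.2 and the last condition in (5) give
$$\mathbb E\|F_m\|_{a_\pm}\le C\omega^{1/a_\pm}\big[\xi(UL)^{\pm\gamma}+U^{-3/8}\big].$$
As $L^{p-1}\le U$, we have $(UL)^\gamma\le U^{\gamma p'}\le U^{1/4}$. By Cauchy–Schwarz,
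$$\mathbb E\sup_f|\mathcal R(\Pi_mf')|\le Cuv\,(\xi^2+U^{-1/8})^{1/2}.$$

For the second part, the supremum bound in Step 1 gives $\mathbb E\sup_f|\mathcal R(\Pi_mf'')|\le C\omega u/C_1$.

For the third part, Lemma 2.2 gives $\mathbb E\|F_{m+j}\|_{p'}\le C\omega^{1/p'}2^{j/p}(j+1)^d$. By (3) and $r>1/p$,
$$\mathbb E\sup_f\sum_{l>m}|\mathcal R(f_l)|\le CM^{-r}\omega^{1/p'}\le Cuv/C_1 .$$
Hence $\mathbb E\sup_f|\mathcal R(f/u)|$ is an arbitrarily small multiple of $v$ when $C_1$ is large.

*Step 3: the union bound.* Apply Theorem 6.4 with $t:=\log\#\mathcal O(m,k)+(\zeta+1)\log n$. By (4) and (5),
$$t/n\le Ck\log n/n\le Cv\log n/U\le Cv/C_1.$$
So for large $C_1$, with probability at least $1-n^{-\zeta-1}$, we have $\mathbf Z(\Omega)\le v/32$ for all $\Omega\in\mathcal O(m,k)$. Only $O(\log n)$ values of $u$ satisfy both $k\ge1$ and $v\le16$. This proves (7) with the stated probability. $\square$

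**Proof of Theorem 2.1.** We use Lemma 2.4 with $\zeta+1$ in place of $\zeta$. It is applied $O(\log n)$ times with deterministic parameters, which gives the stated probability.

Let $M=2^m$ be the largest power of two with $M\le\bar n/C_1$. By homogeneity it suffices to show that $\|f\|_W\le1$ and $\|f\|_{n,p}\le M^{-r}$ imply $\|f\|_q\le CM^{-\beta}$.

*A preliminary bound.* Let $M_0\asymp n/(\log n)^{4d+1}$ be a power of two, so that $M_0\le M$. Put $A_0:=C_1M_0^{-r}$. Conditions (5) hold for $M_0$, any $A\ge A_0$, $\lambda=0$ and $\lambda'=A/2$. Also $\mathcal F(A/2,A/2)=\mathcal F(A/2,0)$. Starting from $f\in\mathcal F(C,0)$, we reach $f\in\mathcal F(A_0,0)$ in $O(\log n)$ steps.

*The sharp bound.* Put $\tau:=M^{1/p-r}$, $J:=\lceil r\log_2(M/M_0)\rceil$, and for $0\le j\le J$,
$$A_j:=2^{-j}A_0,\qquad\lambda_j:=\tau\,(M_0/M)^{rp/(q-p)}\big(C_1(\log n)^d\big)^{j-J}.$$
We have $J=O(\log\log n)$, and so $\log(e+M(A_j/\lambda_{j+1})^p)=O((\log\log n)^2)$. Thus (5) holds for $M,A_j,\lambda_j,\lambda_{j+1}$ when $j<J$. It follows that $f\in\mathcal F(C_1M^{-r},\lambda_J)$.

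*Passing to $L_q$.* Integrate the bounds on the distribution function, using the preliminary one below $\lambda_J$:
$$\|f1\{|f|\le\tau\}\|_q^q\le C\big(A_0^p\lambda_J^{q-p}+M^{-rp}\tau^{q-p}\big)\le CM^{-\beta q}.$$
For a fixed $b\in(1,p)$ we get in the same way
$$\|f1\{|f|>\tau\}\|_b\le CM^{-r+1/p-1/b}.$$
Apply the $L_q$-boundedness of $\Pi_m$ to the first piece and part 3 of Lemma 2.1 to the second. This gives $\|\Pi_mf\|_q\le CM^{-\beta}$. Finally $\|f-\Pi_mf\|_q\le CM^{-\beta}$ by (3). $\square$

### 7.2 Proofs for Section 3

**Lemma 7.1** *Let $h_s$ be finitely many smooth functions, indexed by distinct shapes. Suppose $\|D^\alpha h_s\|_p\le2^{\alpha\cdot s}b_s$ for all $\alpha\in\{0,N_0\}^d$. Then $\|\sum_sh_s\|_W^p\le C\sum_s2^{rp|s|}b_s^p$.*

**Proof.** Since $p\le2$, Theorem 6.1 gives $\|h\|_W^p\le C\sum_t2^{rp|t|}\|\Delta_th\|_p^p$. Use the last part of that theorem with $\alpha_j=N_0$ exactly when $t_j>s_j$. With $c:=\min\{r,N_0-r\}$ we obtain
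$$2^{r|t|}\|\Delta_th_s\|_p\le C2^{-c\|t-s\|_1}2^{r|s|}b_s .$$
Young's inequality on $\mathbb Z^d$ finishes the proof. $\square$

**Proof of Theorem 3.1.** Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ with support in $(-1/2,1/2)^d$ and $\varphi(0)=1$. We regard $\varphi_s(x):=\varphi(2^{s_1}x_1,\dots,2^{s_d}x_d)$ as a function on $\mathbb T^d$. It is supported in a centred box $E_s\subset B_s$ of shape $s$.

Suppose first that $\kappa=1$. With probability tending to one, the first coordinates of the sample leave a gap of length $\log n/(2n)$. A translate $f$ of $\varphi_{(m,0,\dots,0)}$ with $2^m\asymp\bar n$ then vanishes on the sample. Lemma 7.1 gives $\|f\|_q\ge c2^{-m\beta}\|f\|_W$, as required.

From now on $\kappa=(d-1)(p-1)>1$. Let $0<\varepsilon\le1$, and choose $M=2^m$ such that $U:=n/M$ lies in $(\varepsilon L^{p-1}/2,\varepsilon L^{p-1}]$. The constants below do not depend on $\varepsilon$.

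*Step 1: generations of bumps.* Let $G:=\lfloor m^{1/4}\rfloor$. For $0\le g\le G$ put
$$t_g:=\frac{mg}{2(g+1)},\qquad\Gamma_g:=\frac{m}{4(g+1)(g+2)},\qquad\delta_g:=2^{-t_g}.$$
Then $t_{g+1}=t_g+2\Gamma_g$ and $\Gamma_g\ge c\sqrt m$. Let $\mathcal J_0:=\{(m,0,\dots,0)\}$, and for $g\ge1$,
$$\mathcal J_g:=\{s:\ |s|=m+g,\ t_g\le s_d\le t_g+\Gamma_g\}.$$
For $g\ge1$ we have $cL/g^2\le\#\mathcal J_g\le CL$. Define
$$\Phi_g:=\frac1{\#\mathcal J_g}\sum_{s\in\mathcal J_g}\varphi_s,\qquad V_g:=\bigcup_{s\in\mathcal J_g}E_s .$$
Then $\Phi_g(0)=1$ and $V_g\subset\{|x_d|\le\delta_g/2\}$.

A *chain* of length $g$ is a sequence $\mathbf i=(i_1,\dots,i_g)$ of distinct indices with $X_{i_l}-X_{i_{l-1}}\in V_{l-1}$ for $1\le l\le g$, where $X_{i_0}:=0$. Its weight is
$$w(\mathbf i):=\prod_{l=1}^g\Phi_{l-1}(X_{i_l}-X_{i_{l-1}}).$$
The empty chain has weight 1. Put
$$h_g:=\sum_{\mathbf i\text{ of length }g}w(\mathbf i)\,\Phi_g(\cdot-X_{i_g}),\qquad f:=\sum_{g=0}^{G-1}(-1)^gh_g .$$

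*Step 2: the chains form a tree.* Let $\mathcal T$ be the event on which the following hold.

- There is no chain of length $G$.
- For every chain of length $1\le g<G$, the last coordinate of $X_{i_g}$ is at distance more than $2\delta_g$ from that of $X_{i_{g-1}}$.
- For any two different chains $(i_1,\dots,i_{g-1},j)$ and $(i_1,\dots,i_{g-1},j')$ with $g<G$, the last coordinates of $X_j$ and $X_{j'}$ are at distance more than $2\delta_g$.

The expected number of chains of length $g$ is at most
$$\mu_g:=\prod_{l<g}n|V_l|\le(CL^2)^g2^{-g(g-1)/2}.$$
So $\mu_g\le\exp(C(\log\log n)^2)$ for all $g$, and $\mu_G\to0$.

Every $s\in\mathcal J_{g-1}$ has $s_d\le t_g-\Gamma_{g-1}$. Hence a slab $\{|x_d-z|\le2\delta_g\}$ meets $V_{g-1}$ in measure at most $CLM^{-1}2^{-\Gamma_{g-1}}$. The expected number of violations of the last two requirements at length $g$ is therefore at most $C(\mu_{g-1}+\mu_g)L^22^{-c\sqrt m}$. Consequently $\mathbb P(\mathcal T)\to1$.

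We have $\delta_{l+1}\le\delta_l/2$. So for a chain of length $g$ and each $l\le g$, the set $X_{i_g}+V_g$ lies within distance $\delta_l$ of $X_{i_l}$ in the last coordinate. On $\mathcal T$ this has two consequences:

(a) the set $X_{i_g}+V_g$ contains none of $X_{i_1},\dots,X_{i_{g-1}}$;

(b) the sets $X_{i_g}+V_g$ belonging to different chains of length $g$ are disjoint.

For (b), consider the first position at which the two chains differ.

Let $w_g(j)$ be the total weight of the chains of length $g$ that end in $j$, with $w_0(j):=0$. By (a) and $\Phi_g(0)=1$,
$$h_g(X_j)=w_g(j)+w_{g+1}(j).$$
The alternating sum telescopes, and $w_G(j)=0$. Thus $f(X_j)=0$ for all $j$ on $\mathcal T$.

*Step 3: the norms.* For $g\ge1$ let
$$Y_g:=2^{-g}(\#\mathcal J_g)^{1-p}\sum_{\mathbf i\text{ of length }g}w(\mathbf i)^p .$$
On $\mathcal T$, property (b), part 1 of Lemma 2.1 and Lemma 7.1 give
$$\|h_g\|_p\le CM^{-1/p}Y_g^{1/p},\qquad\|h_g\|_W\le CM^{r-1/p}2^{gr}Y_g^{1/p}.$$

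By independence, $\mathbb E\sum_{\mathbf i}w(\mathbf i)^p\le\prod_{l<g}n\|\Phi_l\|_p^p$. Here $n\|\Phi_0\|_p^p\le U$, and for $l\ge1$,
$$n\|\Phi_l\|_p^p\le CU2^{-l}(\#\mathcal J_l)^{1-p}\le C\varepsilon l^22^{-l}.$$
Combining the factor $U$ for $l=0$ with the prefactor of $Y_g$, we find
$$\mathbb EY_g\le\prod_{l=1}^g(C\varepsilon l^22^{-l}).$$
Therefore $Y:=\sum_{1\le g<G}2^{gr}Y_g^{1/p}$ has expectation at most $C\varepsilon^{1/p}$.

By Markov's inequality, with probability at least $1-C\varepsilon^{1/p}-o(1)$ the event $\mathcal T$ occurs and
$$\|f-\Phi_0\|_p\le\tfrac12\|\Phi_0\|_p,\qquad\|f\|_W\le CM^{r-1/p}.$$
Hölder's inequality on $V_0$ then gives
$$\|f\|_q\ge M^{1/p-1/q}\|f1_{V_0}\|_p\ge cM^{-1/q}.$$
So $\|f\|_q\ge cM^{-\beta}\|f\|_W$, where $M\le2\bar n/\varepsilon$. Choose $\varepsilon$ small in terms of $\alpha$ and normalize $f$. $\square$

### 7.3 Proofs for Section 4

**Proof of Theorem 4.1.** We have $\|\hat f-f\|_W\le2$ and $\|\hat f-f\|_{n,p}\le2\delta$, so the bound for $\hat f$ follows from Theorem 2.1. Outside the event of that theorem we still have $e\le C$ by (3). Taking $\zeta=\beta$ gives the upper bound for the expectation.

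If $f$ is as in Theorem 3.1, then $f$ and $-f$ produce the same data. Hence $e\ge\|f\|_q\ge c\,\bar n^{-\beta}$ with probability at least $1/2$. $\square$

**Proof of Theorem 4.2.** Case 1 follows from Theorem 4.1. The last assertion follows from (1), because $\kappa_0<d-1$ in both cases when $d\ge2$. We turn to Case 2, where $\bar n=n/\log n$.

Choose $b>p$ close to $p$ and $\varepsilon>0$ small, so that $\sigma:=1/b-\varepsilon$ satisfies
$$\vartheta:=(1/q+\varepsilon)/\sigma<1,\qquad(d-1)(1/\sigma-1)<1.$$
Fix $\theta$ with $(d-1)(1/\sigma-1)<\theta<1$. Take $n$ points for which Theorem 2.1 holds with $b$ in place of $q$. Add a $(t,k,d)$-net with $N=2^k\in(n/2,n]$ points and empirical measure $Q$.

Let $f$ vanish at all these points, with $\|f\|_W\le1$. As in the previous proof, it suffices to show that $\|f\|_q\le C\bar n^{-\beta}(\log n)^{-c}$.

*Step 1: decay of the coefficients.* Put $\tilde\psi_\mu:=|R_\mu|^{1/2}\psi_\mu$ and write $f=\sum_\mu c_\mu\tilde\psi_\mu$. Let $\mathcal A$ be a set of indices of level $l$, and let $V$ be the union of their boxes. Then $\sum_{\mu\in\mathcal A}|\tilde\psi_\mu|\le Ck_l*1_V$. By part 3 of Lemma 2.1, for $a\in\{b',q\}$,
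$$\Big\|\sum_{\mu\in\mathcal A}|\tilde\psi_\mu|\Big\|_a\le C2^{-l/a}(\#\mathcal A)^{1/a+\varepsilon}.\tag{9}$$
Pairing with $f_l$, and writing $H_l:=2^{l/b}\|f_l\|_b$, we get
$$\sum_{\mu\in\mathcal A}|c_\mu|\le CH_l(\#\mathcal A)^{1-\sigma}.\tag{10}$$
With $\tau:=\bar n^{1/p-r}$, Theorem 2.1 and (3) give
$$H_l\le C\tau\min\big\{(2^l/\bar n)^{1/b},\,(2^l/\bar n)^{1/p-r}\big\}.\tag{11}$$

*Step 2: the net makes each coefficient small.* Let $m$ be the largest integer with $N2^{-m}\ge(\log n)^\theta$. Fix $\nu$ of shape $s$ with $|s|\le m$. Put $U:=N|R_\nu|$ and $E_\mu:=(Q-P)\tilde\psi_\nu\tilde\psi_\mu$. We claim that $|E_\mu|\le C(\log U)^d/N$, and that for each shape $s'$ at most $CU$ indices $\mu$ of that shape have $E_\mu\ne0$.

The product $\tilde\psi_\nu\tilde\psi_\mu$ is supported in at most $C$ dyadic boxes of shape $z:=s\vee s'$.

- If $|z|\le k-t$, the points of the net in each such box form a rescaled $(t,k-|z|,d)$-net, and Theorem 6.5 gives the bound on $E_\mu$. Only $C2^{|z|-|s|}\le CU$ wavelets of shape $s'$ meet $R_\nu^*$.
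- If $|z|>k-t$, then $\mu\neq\nu$ and $P\tilde\psi_\nu\tilde\psi_\mu=0$. Each box contains at most $2^t$ points, so $|E_\mu|\le C/N$. Moreover $E_\mu=0$ unless $\tilde\psi_\mu$ is non-zero at one of the at most $CU$ points of the net in $R_\nu^*$.

This proves the claim. Since $Q(f\tilde\psi_\nu)=0$, we have $c_\nu|R_\nu|=-\sum_\mu c_\mu E_\mu$. By (10) and (11),
$$|c_\nu|\le C\frac{(\log U)^d}{U}\sum_lH_l\big(U(l+1)^{d-1}\big)^{1-\sigma}\le C\tau\,(\log U)^dU^{-\sigma}L^{1-\sigma}.$$
As $U\ge(\log n)^\theta$, the choice of $\theta$ gives $|c_\nu|\le\eta\tau$ with $\eta:=(\log n)^{-c}$.

*Step 3: summation.* For $l\le m$, order the coefficients of level $l$ by decreasing size. By (10) and Step 2, those with rank in $[2^j,2^{j+1})$ are at most $\min\{\eta\tau,CH_l2^{-j\sigma}\}$. So by (9),
$$\|f_l\|_q\le C2^{-l/q}\sum_{j\ge0}2^{j\vartheta\sigma}\min\{\eta\tau,H_l2^{-j\sigma}\}\le C2^{-l/q}(\eta\tau)^{1-\vartheta}H_l^\vartheta .$$
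We have $\vartheta/b>1/q$. By (11), the sum over $l\le m$ is therefore at most $C\eta^{1-\vartheta}\bar n^{-\beta}$. By (3), the levels $l>m$ contribute at most $C2^{-m\beta}\le C\bar n^{-\beta}(\log n)^{-(1-\theta)\beta}$. $\square$
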